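\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\lambda}
\newcommand{\Sh}{\Delta_{\rm Sh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Prec}{\stackrel{\rm H}{\prec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
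\numberwithin{equation}{section}

\title{The structure of Harnack parts of contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Harnack part of an arbitrary Hilbert space contraction is described by an explicit formula, whose parameter set depends only on the characteristic function. Every Harnack part is shown to be an open subset of a real affine Banach space. Any two of its points lie on an analytic disc if and only if the characteristic function is uniformly pure. We also construct a single contraction whose Harnack part has every Polish absolute neighbourhood retract as a retract.
\end{abstract}
\maketitle

\section{Introduction}

Harnack parts were introduced by I.~Suciu \cite{S} as an operator version of the Gleason parts of a function algebra. Two contractions belong to the same part when their operator Poisson kernels are comparable, and the best constant of comparison defines a hyperbolic metric on each part \cite{SV}. For the disc algebra, and more generally for Dirichlet algebras, a Gleason part is a point or an analytic disc \cite{W}. The basic problem of the operator theory is to find out what replaces this description.

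Answers are known for particular classes. Foia\c{s} \cite{F} identified the part of $0$ with the open unit ball, and further parts were studied by Ando, Suciu and Timotin \cite{AST}. Khatskevich, Shmul'yan and Shul'man \cite{KSS} proved that the trivial parts are those of isometries and coisometries. They also showed that the equivalence relation of Shmul'yan \cite{Sh} is stronger than Harnack equivalence. Badea, Suciu and Timotin \cite{BST} determined the extreme elements for Harnack domination, together with many properties that it preserves. Badea and Suciu \cite{BS} proved that the Harnack and Shmul'yan parts of a partial isometry coincide, and compared the two relations under commutativity assumptions. Compact operators are treated in \cite{CBB}. The problem of describing the part of a general operator of norm one, and its analogue for $\rho$-contractions, is stated in \cite{CBB} and again in \cite{Be}.

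Our purpose is to solve this problem for all contractions; we do not treat $\rho\ne1$. We prove that the Harnack part of $T$ consists exactly of the operators
\[
\bigl(T+D_{T^*}W(I+T^*W)^{-1}D_T\bigr)\,(I+iD_TXD_T)(I-iD_TXD_T)^{-1}.
\]
Here $W$ is a strict contraction between the defect spaces. The operator $X$ is symmetric, in general unbounded, and is subject to two inequalities that involve only the characteristic function $\Theta_T$. The first factor runs over the Shmul'yan part of $T$, and the class of $X$ modulo bounded operators labels the Shmul'yan parts contained in the Harnack part. Each Harnack part turns out to be an open subset of a real affine Banach space.

The formula allows us to decide how much of the scalar picture survives. Any two points of the part lie on an analytic disc precisely when $\Theta_T$ is \emph{uniformly pure}, that is, when it is not approximately a constant isometry along any sequence of unit vectors. For normal $T$ this means that $\sigma(T)\cap\D$ lies in finitely many Stolz regions. In general, on the other hand, the topology of a part is as complicated as that of a Banach manifold can be, as far as separable retracts can detect. We construct one contraction whose part retracts onto every Polish absolute neighbourhood retract, in particular onto every separable finite-dimensional manifold and every countable locally finite polyhedron. This may be compared with Garnett's realization of all $\sigma$-compact completely regular spaces as Gleason parts \cite{G}; here, however, the algebra is always the disc algebra.

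The paper is organized as follows. Section~2 contains preliminaries and a criterion for Harnack domination. The criterion is a variant of \cite[Theorem 3.1]{KSS} and of the resolvent estimates in \cite[Section 2]{BST}, written in terms of vectors that are smooth in the sense of Kato \cite{Ka}. The parametrization is proved in Section~3. Section~4 deals with analytic discs, and Section~5 with retracts. Among the examples in Section~6 is one showing that the hyperbolic metric need not be locally connected.

\section{Notations and preliminaries}

Throughout, $T$ and $T'$ are contractions on a complex Hilbert space $\h$. We put $D=(I-T^*T)^{1/2}$ and $D_*=(I-TT^*)^{1/2}$, so that $TD=D_*T$. The closures of the ranges $\R(D)$ and $\R(D_*)$ are denoted by $\dd$ and $\dd_*$. For $\la\in\D$ let $R_\la=(I-\la T)^{-1}$. Primes refer to the same objects for $T'$. The operator $\xi\otimes\eta$ maps $x$ to $\langle x,\eta\rangle\xi$. The signs $\lesssim$ and $\asymp$ denote inequalities with constants independent of the vectors and of $\la$.

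We use freely three forms of Douglas' lemma. One has $\|Eh\|\lesssim\|Dh\|$ if and only if $E=CD$ with $C$ bounded. One has $\|Dh\|\asymp\|D'h\|$ if and only if $\R(D)=\R(D')$. A self-adjoint $A$ with $|\langle Ah,h\rangle|\lesssim\|Dh\|^2$ has the form $DMD$ with $M$ bounded.

The \emph{Poisson kernel} of $T$ is
\[
K(T,\la)=R_\la+R_\la^*-I=R_\la^*(I-|\la|^2T^*T)R_\la\ge0 .
\]
We say that $T$ is \emph{Harnack dominated} by $T'$, and write $T\Prec T'$, if
\begin{equation}\label{eq:dom}
K(T,\la)\le c^2K(T',\la)\qquad(\la\in\D)
\end{equation}
for some $c\ge1$; equivalent definitions are listed in \cite[Section 2]{BST}. The \emph{Harnack part} $\Delta(T)$ consists of the $T'$ with $T\Prec T'\Prec T$. The \emph{hyperbolic distance} $d_H(T,T')$ is the infimum of $\log c$ over the constants that work in both directions. Since $K(T^*,\bar\la)=K(T,\la)$, these notions are invariant under taking adjoints.

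Define
\[
|x|_{T,\la}^2=\langle K(T,\la)x,x\rangle,\qquad
q_{T,\la}(h)^2=(1-|\la|^2)\|h\|^2+|\la|^2\|Dh\|^2 .
\]
Then
\begin{equation}\label{eq:q}
|(I-\la T)h|_{T,\la}=q_{T,\la}(h),\qquad \|Dh\|\le q_{T,\la}(h)\le\|h\| .
\end{equation}
The quantity that governs Harnack domination is
\[
\|x\|_T=\sup_{\la\in\D}|x|_{T,\la}=\limsup_{|\la|\to1}|x|_{T,\la}\in[0,\infty].
\]
The second equality holds because $|x|^2_{T,\la}$ is harmonic in $\la$. The function $\|\cdot\|_T$ is lower semicontinuous and satisfies the triangle inequality. Moreover $\|x\|\le\|x\|_T=\|x\|_{T^*}$, and $\|DR_\la x\|\le\|x\|_T$ by \eqref{eq:q}.

The \emph{characteristic function} of $T$ is (see \cite[Chapter VI]{SF})
\[
\Theta(\la)=\Theta_T(\la)=\bigl(-T+\la D_*(I-\la T^*)^{-1}D\bigr)|\dd:\dd\to\dd_* ;
\]
its values are contractions. From $R_\la D=D+\la R_\la D_*T$ we get $DR_\la D=I-\Theta(\bar\la)^*\Theta(0)$ on $\dd$. Hence
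\begin{equation}\label{eq:N}
N(\la):=D(2R_\la-I)D|\dd=I+\Theta(0)^*\Theta(0)-2\Theta(\bar\la)^*\Theta(0).
\end{equation}
As $\Re N(\la)=DK(T,\la)D|\dd$, the norm $\|v\|_\Theta:=\|Dv\|_T$ on $\dd$ is given by
\begin{equation}\label{eq:theta}
\begin{split}
\|v\|_\Theta^2&=\sup_{\la\in\D}\Re\langle N(\la)v,v\rangle\\
&=\sup_{\la\in\D}\bigl(\|\Theta(\la)v-\Theta(0)v\|^2+\|v\|^2-\|\Theta(\la)v\|^2\bigr).
\end{split}
\end{equation}

\begin{lemma}\label{le:basic}
For $x\in\h$ and $v\in\dd$ the following hold.
\begin{itemize}
\item[(i)] $\|Tx\|_T\le2\|x\|_T$ and $\|T^*x\|_T\le2\|x\|_T$.
\item[(ii)] $\|Dx\|_T\le2\|x\|$ and $\|D_*x\|_T\le2\|x\|$.
\item[(iii)] $\|Dv\|\le\|v\|_\Theta$ and $\|N(\la)v\|\le3\|v\|_\Theta$.
\end{itemize}
\end{lemma}

\begin{proof}
The identity $\la Tx=x-(I-\la T)x$ and \eqref{eq:q} give $|\la|\,|Tx|_{T,\la}\le\|x\|_T+\|x\|$. Letting $|\la|\to1$ we obtain the first inequality of (i). The first inequality of (ii) follows from $\|N(\la)\|\le4$. The other two follow by replacing $T$ with $T^*$. For (iii), use $\|x\|\le\|x\|_T$ and $\|DR_\la x\|\le\|x\|_T$ with $x=Dv$.
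\end{proof}

\begin{theorem}\label{th:dom}
Put $E=T'-T$. Then $T\Prec T'$ if and only if
\begin{equation}\label{eq:crit}
\|Dh\|+\|Eh\|_T\lesssim\|D'h\|\qquad(h\in\h).
\end{equation}
Moreover, \eqref{eq:dom} implies
\begin{equation}\label{eq:Z}
\|Dh\|^2+\|Eh\|^2\le c^2\|D'h\|^2 .
\end{equation}
\end{theorem}

\begin{proof}
For fixed $\la$, every vector has the form $x=(I-\la T')h=(I-\la T)h-\la Eh$. By \eqref{eq:q},
\begin{equation}\label{eq:compare}
|x|_{T',\la}=q_{T',\la}(h),\qquad \bigl|\,|x|_{T,\la}-q_{T,\la}(h)\bigr|\le\|Eh\|_T .
\end{equation}
Thus \eqref{eq:crit} implies $|x|_{T,\la}\lesssim|x|_{T',\la}$.

Conversely, assume \eqref{eq:dom}. We have
\[
|x|_{T,\la}^2=q_{T,\la}(h)^2-2\Re\langle(I-|\la|^2T^*T)h,\la R_\la Eh\rangle+|\la|^2|Eh|^2_{T,\la}.
\]
On the circle $|\la|=r$ the middle term has mean $0$ and $K(T,\la)$ has mean $I$. Hence $q_{T,r}(h)^2+r^2\|Eh\|^2\le c^2q_{T',r}(h)^2$, and $r\to1$ gives \eqref{eq:Z}. Finally,
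\[
|\la|\,|Eh|_{T,\la}\le|x|_{T,\la}+q_{T,\la}(h)\le c\,q_{T',\la}(h)+q_{T,\la}(h).
\]
Letting $|\la|\to1$ yields $\|Eh\|_T\le2c\|D'h\|$.
\end{proof}

\begin{lemma}\label{le:reverse}
Suppose that $T\Prec T'$ and $\|D'h\|\lesssim\|Dh\|$. Then $T'\Prec T$ if and only if
\begin{equation}\label{eq:below}
\|Dh\|\lesssim\|DR_\la(I-\la T')h\|\qquad(h\in\h,\ \la\in\D).
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{th:dom} we have $\|Dh\|\asymp\|D'h\|$ and $\|Eh\|_T\lesssim\|Dh\|$. Put $x=(I-\la T')h$ and $y=R_\la x$. Then
\[
h=y+\la R_\la Eh=y+\la R'_\la Ey .
\]
If \eqref{eq:below} holds, the first equality gives
\[
|x|_{T',\la}\asymp q_{T,\la}(h)\le q_{T,\la}(y)+\|Eh\|_T\lesssim q_{T,\la}(y)+\|Dy\|\le2|x|_{T,\la}.
\]
If $T'\Prec T$, the second equality and Theorem~\ref{th:dom}, with $T$ and $T'$ interchanged, give $\|D'h\|\le\|D'y\|+\|Ey\|_{T'}\lesssim\|Dy\|$.
\end{proof}

Let $\I_T=\{D_*VD:V\in\mathcal B(\h)\}$. The \emph{Shmul'yan part} $\Sh(T)$ is the set of contractions $T'$ with $T'-T\in\I_T\cap\I_{T'}$. The facts in the next lemma go back to \cite{Sh,KSS} (see also \cite{tH}); we include a short proof.

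\begin{lemma}\label{le:Sh}
The following statements are equivalent:
\begin{itemize}
\item[(i)] $T'\in\Sh(T)$;
\item[(ii)] $T'-T\in\I_T$, $\R(D')=\R(D)$ and $\R(D'_*)=\R(D_*)$;
\item[(iii)] $T'=T+D_*W(I+T^*W)^{-1}D$ for some $W\in\mathcal B(\dd,\dd_*)$ with $\|W\|<1$.
\end{itemize}
Every operator of the form {\rm(iii)} is a contraction, and $\Sh(T)\subset\Delta(T)$.
\end{lemma}

\begin{proof}
If $T'=T+D_*VD$ with $V\in\mathcal B(\dd,\dd_*)$, then
\begin{align*}
I-T'^*T'&=D\bigl[(I-T^*V)^*(I-T^*V)-V^*V\bigr]D,\\
I-T'T'^*&=D_*\bigl[(I-VT^*)(I-VT^*)^*-VV^*\bigr]D_* .
\end{align*}
By symmetry, (i) therefore implies (ii). The converse follows from Douglas' lemma.

Condition (ii) says that both brackets are positive and invertible. In that case $I-T^*V$ is bounded below and $I-VT^*$ is onto. Then $I-T^*V$ is also onto, so both operators are invertible. With $W=V(I-T^*V)^{-1}=(I-VT^*)^{-1}V$, the brackets are congruent to $I-W^*W$ and $I-WW^*$. Thus $\|W\|<1$, and $V=W(I+T^*W)^{-1}$. Reversing this computation shows that (iii) defines a contraction satisfying (ii). The last inclusion follows from (ii), Lemma~\ref{le:basic}(ii) and Theorem~\ref{th:dom}.
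\end{proof}

\section{The Harnack part of an arbitrary contraction}

Let $\X_T$ be the real vector space of all symmetric linear maps $X:\R(D)\to\dd$, bounded or not, for which
\[
\|X\|_\X:=\sup\{\|Xv\|_\Theta:v\in\R(D),\ \|v\|\le1\}<\infty .
\]
Let $\Omega_T$ be the set of those $X\in\X_T$ for which there is $\eta>0$ such that
\begin{equation}\label{eq:Omega}
\|v-iN(\la)Xv\|\ge\eta\|v\|\qquad(v\in\R(D),\ \la\in\D).
\end{equation}
By \eqref{eq:N}, \eqref{eq:theta} and the identity $D^2|\dd=I-\Theta(0)^*\Theta(0)$, both sets depend only on $\Theta_T$. By Lemma~\ref{le:basic}, $\X_T$ contains all bounded self-adjoint operators on $\dd$, and $\Omega_T$ is open and contains the ball $\|X\|_\X<1/3$.

The formula $H=DXD$ identifies $\X_T$ with the space of self-adjoint $H\in\mathcal B(\h)$ satisfying $\|Hh\|_T\lesssim\|Dh\|$. Indeed, such an $H$ can be written as $H=CD=DC^*$, with $C$ bounded and $C=0$ on $\dd^\perp$, and one takes $XDh=C^*h$. Note that $C$ extends $DX$ and that $\|C\|\le\|X\|_\X$. The lower semicontinuity of $\|\cdot\|_T$ shows that $\X_T$ is complete. For $X\in\X_T$ put
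\[
U_X=(I+iH)(I-iH)^{-1},\qquad T_X=TU_X .
\]

\begin{theorem}\label{th:main}
For every contraction $T$,
\begin{align*}
\Delta(T)&=\bigl\{(T+D_*W(I+T^*W)^{-1}D)\,U_X:\\
&\hspace{35mm} W\in\mathcal B(\dd,\dd_*),\ \|W\|<1,\ X\in\Omega_T\bigr\}\\
&=\bigcup_{X\in\Omega_T}\Sh(T_X).
\end{align*}
The set $\Omega_T$ is invariant under the addition of bounded self-adjoint operators. For $X,X'\in\Omega_T$ one has $\Sh(T_X)=\Sh(T_{X'})$ if and only if $X-X'$ is bounded.
\end{theorem}

For the proof we introduce the real vector space $\e_T$ of all $E\in\mathcal B(\h)$ such that, for some $c$,
\[
\|Eh\|_T\le c\|Dh\|,\qquad|\Re\langle Eh,Th\rangle|\le c\|Dh\|^2\qquad(h\in\h).
\]
The least such $c$ is denoted by $\|E\|_\e$. It dominates $\|E\|$ and is lower semicontinuous, so $\e_T$ is a Banach space.

\begin{lemma}\label{le:E}
\begin{itemize}
\item[(i)] The maps $V\mapsto D_*VD$ and $X\mapsto iTDXD$ are bounded from $\mathcal B(\h)$ and $\X_T$, respectively, into $\e_T$.
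\item[(ii)] For $X\in\X_T$, one has $TDXD\in\I_T$ if and only if $X$ is bounded.
\item[(iii)] For $E\in\e_T$ there is a unique $X(E)\in\X_T$ with $2DX(E)D=\Im(T^*E)$, and $E-2iTDX(E)D\in\I_T$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $H=DXD=CD$. Assertion (i) follows from Lemma~\ref{le:basic} and the identities
\[
\langle D_*VDh,Th\rangle=\langle VDh,TDh\rangle,\qquad
\Re\langle iTHh,Th\rangle=-\Re\langle iDHh,Dh\rangle .
\]

(ii) If $X$ is bounded, then $TH=D_*TXD$. If $TH=D_*VD$, then $H=T^*TH+D^2H=D(T^*V+DC)D$, so $X$ is bounded.

(iii) There are bounded $M$ and $B$ with $\Re(T^*E)=DMD$ and $E=BD$. Define $H$ by $T^*E=DMD+2iH$. Then $H$ is self-adjoint, and Lemma~\ref{le:basic} gives $\|Hh\|_T\lesssim\|Dh\|$. This defines $X(E)$. Finally,
\[
E=TT^*E+D_*^2E=2iTH+D_*(TM+D_*B)D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Step 1.} Let $X\in\X_T$ and $H=DXD=CD$. If $h=(I\pm iH)k$, then
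\[
h-k=\pm iHk=\pm i(I\pm iH)^{-1}Hh .
\]
Hence $\|h-k\|\le\|C\|\min(\|Dk\|,\|Dh\|)$, and consequently
\begin{equation}\label{eq:twist}
\|D(I\pm iH)k\|\asymp\|Dk\| .
\end{equation}
The defect operators of $T_X$ and $T_X^*$ are $U_X^*DU_X$ and $D_*$. By \eqref{eq:twist}, their ranges are $\R(D)$ and $\R(D_*)$. In particular $\I_{T_X}=\I_T$. Moreover,
\begin{equation}\label{eq:TX}
T_X-T=2iTH(I-iH)^{-1}=2iTH-2D_*TC^*(I-iH)^{-1}CD .
\end{equation}
Thus $T_X-T\in\e_T$, and Theorem~\ref{th:dom} shows that $T\Prec T_X$. Next, since $(I-\la T_X)(I-iH)=(I-\la T)-i(I+\la T)H$, we have
\begin{equation}\label{eq:G}
DR_\la(I-\la T_X)(I-iH)k=Dk-iN(\la)XDk .
\end{equation}
Lemma~\ref{le:reverse} and \eqref{eq:twist} now show that $T_X\in\Delta(T)$ if and only if $X\in\Omega_T$.

\emph{Step 2.} Let $X,X'\in\X_T$. By Lemma~\ref{le:Sh}(ii), $T_X$ and $T_{X'}$ are Shmul'yan equivalent exactly when $T_X-T_{X'}\in\I_T$. By \eqref{eq:TX} and Lemma~\ref{le:E}(ii), this means that $X-X'$ is bounded. Shmul'yan equivalence implies Harnack equivalence, so the invariance of $\Omega_T$ follows from Step~1. We also see that $\Sh(T_X)\subset\Delta(T)$ for $X\in\Omega_T$.

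\emph{Step 3.} Let $T'\in\Delta(T)$ and $E=T'-T$. Theorem~\ref{th:dom}, applied in both directions and to the adjoints, gives
\[
\R(D')=\R(D),\qquad \R(D_*')=\R(D_*),\qquad \|Eh\|_T\lesssim\|Dh\| .
\]
The identity
\begin{equation}\label{eq:defects}
\|h\|^2-\|T'h\|^2=\|Dh\|^2-2\Re\langle Eh,Th\rangle-\|Eh\|^2
\end{equation}
then shows that $E\in\e_T$. Put $X=X(E)$. Lemma~\ref{le:E}(iii) and \eqref{eq:TX} give $T'-T_X\in\I_T$, whence $T'\in\Sh(T_X)$. Therefore $T_X\in\Delta(T)$, that is, $X\in\Omega_T$.

It remains to note that $\Sh(TU)=\Sh(T)U$ for every unitary $U$, and to apply Lemma~\ref{le:Sh}(iii).
\end{proof}

We record a fact obtained in Step~3:
\begin{equation}\label{eq:coordinate}
X(T'-T)\in\Omega_T\quad\text{and}\quad T'\in\Sh\bigl(T_{X(T'-T)}\bigr)\qquad(T'\in\Delta(T)).
\end{equation}

\begin{theorem}\label{th:manifold}
Let $T$ be a contraction.
\begin{itemize}
\item[(i)] For $T'\in\Delta(T)$ one has $\e_{T'}=\e_T$, with equivalent norms.
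\item[(ii)] $\Delta(T)$ is an open subset of the affine Banach space $T+\e_T$. The resulting topology is at least as fine as that of $d_H$, and the map $X\mapsto T_X$ is continuous for it.
\item[(iii)] The largest complex linear subspace of $\e_T$ is $\I_T$. The Shmul'yan parts contained in $\Delta(T)$ are the sets $\Delta(T)\cap(T'+\I_T)$, $T'\in\Delta(T)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We have $\|x\|_{T'}\asymp\|x\|_T$ and $\|D'h\|\asymp\|Dh\|$. Also, $|\langle Eh,(T'-T)h\rangle|\lesssim\|Dh\|^2$ whenever $\|Eh\|\lesssim\|Dh\|$. The assertion follows.

(ii) The inclusion $\Delta(T)\subset T+\e_T$ was proved in Step~3. Let $T'=T+E$, where $\|E\|_\e=\epsilon$ is small. By \eqref{eq:defects}, $T'$ is a contraction and $q_{T',\la}(h)=(1+O(\epsilon))q_{T,\la}(h)$. By \eqref{eq:compare}, $|x|_{T,\la}=(1+O(\epsilon))|x|_{T',\la}$ uniformly in $x$ and $\la$. Thus $T'\in\Delta(T)$ and $d_H(T,T')=O(\epsilon)$. In view of (i), the same argument applies at every point of the part. The continuity of $X\mapsto T_X$ follows from \eqref{eq:TX} and Lemma~\ref{le:E}(i).

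(iii) If $E$ and $iE$ both belong to $\e_T$, then $|\Im\langle T^*Eh,h\rangle|\lesssim\|Dh\|^2$. Hence $X(E)$ is bounded, and $E\in\I_T$ by Lemma~\ref{le:E}. The last statement is Lemma~\ref{le:Sh}(ii), since the ranges of the defect operators are constant on $\Delta(T)$.
\end{proof}

We call the topology in (ii) the \emph{manifold topology}. By (i), it depends only on the part.

\section{Harnack parts and analytic discs}

By \eqref{eq:theta}, $\|v\|_\Theta>0$ for all nonzero $v\in\dd$. We say that $\Theta_T$ is \emph{uniformly pure} if $\|v\|\lesssim\|v\|_\Theta$ on $\dd$. Equivalently, there is no sequence of unit vectors $v_n\in\dd$ such that
\[
\|\Theta_T(0)v_n\|\to1,\qquad\sup_{\la\in\D}\|\Theta_T(\la)v_n-\Theta_T(0)v_n\|\to0 .
\]
An \emph{analytic disc} is the range of a holomorphic function on $\D$ whose values are contractions.

\begin{theorem}\label{th:analytic}
For a contraction $T$ the following statements are equivalent:
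\begin{itemize}
\item[(i)] $\Delta(T)=\Sh(T)$;
\item[(ii)] any two points of $\Delta(T)$ lie on an analytic disc;
\item[(iii)] $\e_T$ is a complex linear subspace of $\mathcal B(\h)$;
\item[(iv)] $\Theta_T$ is uniformly pure.
\end{itemize}
If they fail, $\Delta(T)$ contains at least continuum many Shmul'yan parts.
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) expresses a known property of Shmul'yan parts (see \cite[Section 3]{BS}); we recall the argument. Two Shmul'yan equivalent contractions lie on an analytic disc by Lemma~\ref{le:Sh}(iii). Conversely, let $F$ be holomorphic and contraction valued, with $F(0)=T$, and let $E=F(z)-T$. The function $\langle(I-T^*F(\cdot))h,h\rangle$ has nonnegative real part and equals $\|Dh\|^2$ at the origin. By the Herglotz formula, $|\langle T^*Eh,h\rangle|\lesssim\|Dh\|^2$ for fixed $z$, and then \eqref{eq:defects} gives $\|Eh\|\lesssim\|Dh\|$. Hence $E=TT^*E+D_*^2E\in\I_T$. Using automorphisms of $\D$, we conclude that all values of $F$ are Shmul'yan equivalent.

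The equivalence of (i) and (iii) follows from Theorem~\ref{th:manifold}.

Since $\Omega_T$ is a neighbourhood of $0$, Theorem~\ref{th:main} shows that (i) holds if and only if every $X\in\X_T$ is bounded. This is clearly so under (iv). Conversely, if every $X\in\X_T$ is bounded, the open mapping theorem gives $\|X\|\lesssim\|X\|_\X$. For a unit vector $v\in\dd$ and $X=v\otimes v$, this reads $1\lesssim\|v\|_\Theta$.

Finally, if $X\in\X_T$ is unbounded, the operators $T_{tX}$ with $t$ real and small belong to $\Delta(T)$ and to distinct Shmul'yan parts.
\end{proof}

A \emph{Stolz region} is a set $\{z\in\D:|\zeta-z|\le c(1-|z|)\}$ with $\zeta\in\T$.

\begin{corollary}\label{co:classes}
\begin{itemize}
\item[(i)] If $D$ has closed range, then $\Delta(T)=\Sh(T)$. This covers partial isometries, compact contractions and contractions for which $D$ has finite rank.
\item[(ii)] If $\sigma(T)\subset\D$, or if $T$ is a scalar weighted shift, then $\Delta(T)=\Sh(T)$ if and only if $D$ has closed range.
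\item[(iii)] If $T$ is normal, then $\Delta(T)=\Sh(T)$ if and only if $\sigma(T)\cap\D$ is contained in a finite union of Stolz regions.
\end{itemize}
\end{corollary}

\begin{proof}
Assertion (i) follows from $\|Dv\|\le\|v\|_\Theta$.

(ii) If $\sigma(T)\subset\D$, the Poisson kernel is bounded, so $\|v\|_\Theta\asymp\|Dv\|$. For a weighted shift, the basis vectors $e_n$ diagonalize $D$ and satisfy $\langle K(T,\la)e_n,e_n\rangle=1$. Hence $\|e_n\|_\Theta=\|De_n\|$ whenever $e_n\in\dd$.

(iii) Put $\kappa(z,\zeta)=(1-|z|^2)^2|\zeta-z|^{-2}\le4$. The scalar spectral measure $\mu_v$ of $v\in\dd$ is carried by $\Lambda=\sigma(T)\cap\D$. The spectral theorem and Fatou's lemma give
\[
\|v\|_\Theta^2\ge\sup_{\zeta\in\T}\int\kappa(z,\zeta)\,d\mu_v(z).
\]
By the maximum principle, equality holds when $\mu_v$ has compact support in $\D$. If $\Lambda$ is covered by Stolz regions at $\zeta_1,\dots,\zeta_p$, then $\sum_j\kappa(\cdot,\zeta_j)$ is bounded below on $\Lambda$, so $\Theta_T$ is uniformly pure.

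Suppose that there is no such cover. Fix $\epsilon>0$ and consider the closed sets $J(z)=\{\zeta\in\T:\kappa(z,\zeta)\ge\epsilon\}$, which shrink to $\zeta_0$ as $z\to\zeta_0\in\T$. For each $m$ there are $z_1,\dots,z_m\in\Lambda$ with pairwise disjoint sets $J(z_j)$. This is clear if $\Lambda$ accumulates at infinitely many points of $\T$. Otherwise, some sequence in $\Lambda$ tends to one of these points $\zeta_0$ with $\kappa(z_n,\zeta_0)\to0$. Then $\zeta_0\notin J(z_n)$ for large $n$, and a sparse subsequence has the required property. Now choose a unit vector $v$ such that $\mu_v$ gives mass $1/m$ to a very small disc around each $z_j$. Then $\|v\|_\Theta^2\le4/m+2\epsilon$, so $\Theta_T$ is not uniformly pure.
\end{proof}

\section{Retracts of Harnack parts}

We call $Z$ a \emph{retract} of $Z'$ if there are continuous maps $\mathbf s:Z\to Z'$ and $\mathbf r:Z'\to Z$ with $\mathbf r\mathbf s={\rm id}$. This relation is transitive. All spaces are assumed nonempty. ANR stands for absolute neighbourhood retract, and Polish means separable and completely metrizable.

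\begin{theorem}\label{th:universal}
There is a contraction $T$ on a separable Hilbert space, similar to a unitary operator and with $I-T^*T$ of trace class, which has the following property: every Polish ANR is a retract of $\Delta(T)$, both for the manifold topology and for the hyperbolic metric.

Conversely, a separable retract of any Harnack part, taken with the manifold topology, is a Polish ANR.
\end{theorem}

The converse follows from Theorem~\ref{th:manifold}, since retracts of open subsets of Banach spaces are completely metrizable ANRs \cite{Hu}. We prove the first statement by passing through an intermediate class of sets of operators.

Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$, and let $P_d$ be the projection onto the span $\C^d$ of the first $d$ basis vectors. The space $\M_d$ of Hermitian $d\times d$ matrices is viewed as a space of operators on $\ell^2$ that vanish on $(\C^d)^\perp$. A set $\A\subset\bigcup_d\M_d$ is called \emph{admissible} if it is bounded, contains $0$, and each of its points is joined to $0$ by a path in $\A\cap\M_d$ for some $d$. Let $\Omega(\A)$ be the set of self-adjoint $Y\in\mathcal B(\ell^2)$ for which there is $\eta>0$ such that
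\[
\|u-AYu\|\ge\eta\|u\|\qquad(A\in\A,\ u\in\ell^2).
\]
It is given the norm topology.

\subsection*{The contraction}
The construction rests on the familiar fact that a holomorphic function may have a large real part while its imaginary part stays small.

Let $(d_n,\gamma_n)_{n\ge1}$ list, each infinitely often, all pairs $(d,\gamma)$ such that $\gamma$ is a polynomial with coefficients in $\M_d$, the entries of these coefficients lie in $\mathbb Q+i\mathbb Q$, and $\gamma(0)=0$. Put $\mu_n=1+\max_{[0,1]}\|\gamma_n\|$. Choose $\delta_n>0$ with
\[
3\delta_n\mu_n^2\le1/n,\qquad d_n\delta_n^2\le2^{-n},
\]
and let $\rho_n=(1-\delta_n^2)^{1/2}$. Choose pairwise disjoint open discs $O_n$ centred at points $\zeta_n\in\T$. For $0<r<1$, the function
\[
\varphi_{n,r}(\la)=\frac{\log(1-r\bar\zeta_n\la)}{\log(1-r)}
\]
vanishes at $0$, and its range on $\D$ contains $[0,1)$. As $r\to1$, its distance from $[0,1]$ tends to $0$ uniformly on $\D$, and the function itself tends to $0$ uniformly on $\D\setminus O_n$. For $r=r_n$ close enough to $1$, the matrix function $f_n=\gamma_n\circ\varphi_{n,r_n}$ therefore satisfies
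\begin{equation}\label{eq:f}
\begin{gathered}
\dist\bigl(f_n(\la),\gamma_n([0,1])\bigr)\le\delta_n/2,\qquad f_n(\D)\supset\gamma_n([0,1)),\\
f_n(0)=0,\qquad\|f_n(\la)\|\le1/n\quad(\la\notin O_n).
\end{gathered}
\end{equation}
In particular $\|f_n\|\le\mu_n$ and $\|\Im f_n\|\le\delta_n/2$, whence
\begin{equation}\label{eq:exp}
\|\exp(\pm i\delta_nf_n(\la)/2)\|\le e^{\delta_n^2/4}.
\end{equation}
On $\mathcal L=\bigoplus_n\C^{d_n}$ define a holomorphic function $\Theta$ by
\[
\Theta(\bar\la)^*=\bigoplus_n\rho_n\exp\bigl(i\delta_nf_n(\la)/2\bigr).
\]
Since $\rho_n\le e^{-\delta_n^2/2}$, it is contractive. Since $\Theta(0)=\bigoplus\rho_nI$, it is purely contractive. By \cite[Theorem VI.3.1]{SF}, every purely contractive holomorphic function coincides, up to constant unitary factors, with the characteristic function of a contraction. \emph{In the rest of this section $T$ is that contraction}, and we identify $\dd$ with $\mathcal L$.

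Then $D|\dd=\bigoplus\delta_nI$, so $I-T^*T$ is of trace class. By \eqref{eq:exp}, $\Theta^{-1}$ is bounded on $\D$, which implies that $T$ is similar to a unitary operator \cite[Theorem IX.1.2]{SF}. By \eqref{eq:N} we have $N=\bigoplus N_n$, where
\[
N_n=\delta_n^2I+2\rho_n^2\bigl(I-e^{i\delta_nf_n/2}\bigr)=\delta_n^2I-i\rho_n^2\delta_nf_n+S_n,\qquad\|S_n\|\le\delta_n^2\mu_n^2/2 .
\]
Setting $g_n=iN_n/\delta_n$, we obtain
\begin{equation}\label{eq:g}
\|g_n(\la)-f_n(\la)\|\le1/n,\qquad\Re N_n(\la)\le2\mu_n^2\delta_n^2I .
\end{equation}
For $X\in\X_T$, let $C$ denote, as before, the bounded extension of $DX$. With $g=\bigoplus g_n$,
\begin{equation}\label{eq:gC}
v-iN(\la)Xv=v-g(\la)Cv\qquad(v\in\R(D)).
\end{equation}

\begin{proposition}\label{pr:retract}
For every admissible $\A$ there are maps $\mathbf s:\Omega(\A)\to\Delta(T)$ and $\mathbf r:\Delta(T)\to\Omega(\A)$ with $\mathbf r\mathbf s={\rm id}$, such that $\mathbf s$ is continuous for the manifold topology and $\mathbf r$ is continuous for $d_H$.
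\end{proposition}

\begin{proof}
Take a dense sequence in $\A$. For each $j$ there is a path in some $\A\cap\M_d$, with $d\ge j$, that starts at $0$ and passes through the first $j$ terms of the sequence. Approximate it within $1/j$ by a polynomial $\gamma_{n_j}$ with $d_{n_j}=d$ and $n_j>n_{j-1}$. Let $J=\{n_1,n_2,\dots\}$. Then $\mu_n$ is bounded on $J$. By \eqref{eq:f} and \eqref{eq:g}, as $n\to\infty$ in $J$ we have $d_n\to\infty$ and
\begin{gather}
\sup_{\la\in\D}\dist(g_n(\la),\A\cap\M_{d_n})\to0,\label{eq:near}\\
\dist(A,g_n(\D))\to0\qquad(A\in\A).\label{eq:dense}
\end{gather}

\emph{The map $\mathbf s$.} For self-adjoint $Y\in\mathcal B(\ell^2)$ let $X_Y=\bigoplus X_n$, where $X_n=\delta_n^{-1}P_{d_n}Y|\C^{d_n}$ for $n\in J$ and $X_n=0$ otherwise. This operator is defined and symmetric on $\R(D)$. By \eqref{eq:theta} and \eqref{eq:g}, the map $Y\mapsto X_Y$ is bounded and linear into $\X_T$.

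Let $Y\in\Omega(\A)$, with constant $\eta$. For large $n\in J$, \eqref{eq:near} gives
\[
\|u-g_n(\la)P_{d_n}Yu\|\ge\tfrac12\eta\|u\|\qquad(u\in\C^{d_n},\ \la\in\D).
\]
By \eqref{eq:gC}, the operator obtained from $X_Y$ by setting finitely many blocks equal to $0$ belongs to $\Omega_T$. This is a bounded change, so $X_Y\in\Omega_T$ by Theorem~\ref{th:main}. We put $\mathbf s(Y)=T_{X_Y}$. This map is continuous by Theorem~\ref{th:manifold}.

\emph{The map $\mathbf r$.} Let $T'\in\Delta(T)$. By \eqref{eq:coordinate}, $X=X(T'-T)$ belongs to $\Omega_T$, say with constant $\eta\le1$. Let $\iota_n:\C^{d_n}\to\mathcal L$ be the inclusion of the $n$th summand, and put
\[
Y_n(T')=\iota_n^*C\iota_n=\delta_n\iota_n^*X\iota_n=\frac1{2\delta_n}\,\iota_n^*\Im\bigl(T^*(T'-T)\bigr)\iota_n\in\M_{d_n}.
\]
This sequence is bounded. Fix a free ultrafilter on $J$, and let $Y=\mathbf r(T')$ be the weak operator limit of $Y_n(T')$ along it.

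We claim that $Y\in\Omega(\A)$. Let $0\ne A\in\A$, and let $u\in\ell^2$ be finitely supported. By \eqref{eq:dense} there are points $\la_n\in\D$, $n\in J$, with $g_n(\la_n)\to A$. Since $\|g_n\|\le2/n$ outside $O_n$, we have $\la_n\in O_n$ for large $n$. Hence $\|g_m(\la_n)\|\le2/m$ for all $m\ne n$. Apply \eqref{eq:Omega} and \eqref{eq:gC} to $v=\iota_nu$, and separate the $n$th component from the others. This gives
\[
\eta\|u\|\le\|u-g_n(\la_n)Y_n(T')u\|+\|LC\iota_nu\|,\qquad L=\bigoplus_m\frac2mI .
\]
The last term tends to $0$, because $L$ is compact and $\iota_nu\to0$ weakly. Since $A$ has finite rank, $g_n(\la_n)Y_n(T')u\to AYu$ in norm along the ultrafilter. Thus $\eta\|u\|\le\|u-AYu\|$. This inequality is trivial for $A=0$, and it extends to all $u$ by density. The claim is proved.

To check continuity, choose $b$ with $\|D'h\|\le b\|Dh\|$, and let $d_H(T',T'')<\log c$. Applying \eqref{eq:Z} in both directions gives $\|(T''-T')h\|^2\le(c^4-1)\|D'h\|^2$. As $\|D\iota_n\|=\delta_n$, it follows that
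\[
\|Y_n(T'')-Y_n(T')\|\le\tfrac12b\,(c^4-1)^{1/2}
\]
for all $n$. The same bound holds for $\|\mathbf r(T'')-\mathbf r(T')\|$.

Finally, if $T'=T_{X_Y}$, then $X(T'-T)-X_Y$ is bounded, by \eqref{eq:coordinate} and Theorem~\ref{th:main}. Hence $Y_n(T')=P_{d_n}YP_{d_n}+O(\delta_n)$ for $n\in J$, and $\mathbf r(T')=Y$.
\end{proof}

It remains to see which spaces are retracts of the sets $\Omega(\A)$. Let $\F=\ell^2\ominus\C e_0$, and let $Q_j$ be the projection onto the span of $e_1,\dots,e_j$.

\begin{lemma}\label{le:cylinder}
Let $F_j\subset Q_j\F$ be arbitrary sets, $j\ge1$, and suppose that
\[
\U=\{x\in\F:\inf_j\dist(Q_jx,F_j)>0\}
\]
is nonempty. Then $\U$ is a retract of $\Omega(\A)$ for some admissible $\A$.
\end{lemma}

\begin{proof}
The set $\U$ is open, and a translation preserves its form. We may therefore assume that $0\in\U$, so that the points of $\bigcup F_j$ are bounded away from $0$. Let $\A$ consist of the operators $s\,e_0\otimes e_0$, $-1\le s\le1$, and of the operators
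\begin{equation}\label{eq:A}
A=\varepsilon\Bigl(w\otimes w-\frac{\beta}{\|a\|^2}Q_j\Bigr),\qquad w=e_0+\frac{\varepsilon\beta}{\|a\|^2}\,a,
\end{equation}
where $j\ge1$, $a\in F_j$, $0\le\beta\le1$ and $\varepsilon=\pm1$. This set is bounded. Letting $\beta$ and then $s$ move to $0$, we see that it is admissible.

For $x\in\U$ put $Y_x=x\otimes e_0+e_0\otimes x$. For any self-adjoint $A$,
\[
\det(I-AY_x)=|1-\langle Ax,e_0\rangle|^2-\langle Ae_0,e_0\rangle\langle Ax,x\rangle .
\]
This equals $1$ for $A=s\,e_0\otimes e_0$. For $A$ as in \eqref{eq:A}, it equals
\[
1-\beta+\beta\,\frac{\|Q_jx-a\|^2}{\|a\|^2}.
\]
The last expression is bounded below on $\A$, because $\|Q_jx-a\|$ is bounded below and $\|a\|\le\|Q_jx-a\|+\|x\|$. The operators $AY_x$ are uniformly bounded and have rank at most two. By Cramer's rule, the inverses $(I-AY_x)^{-1}$ are uniformly bounded. Hence $Y_x\in\Omega(\A)$.

Conversely, let $Y\in\Omega(\A)$, with constant $\eta$, and write $Ye_0=y_0e_0+x(Y)$ with $x(Y)\in\F$. Testing $A=s\,e_0\otimes e_0$ on $e_0$ shows that $-1<y_0<1$. Write $y_0=\varepsilon(1-\beta)$. For $a\in F_j$, the operator \eqref{eq:A} satisfies $A(y_0e_0+a)=e_0$. Therefore
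\[
\eta\le\|e_0-AYe_0\|=\|A(a-Q_jx(Y))\|\le\|A\|\,\|a-Q_jx(Y)\| ,
\]
so $x(Y)\in\U$. The maps $x\mapsto Y_x$ and $Y\mapsto x(Y)$ are continuous, and $x(Y_x)=x$.
\end{proof}

\begin{lemma}\label{le:ANR}
Every Polish ANR $Z$ is a retract of a set $\U$ as in Lemma~\ref{le:cylinder}.
\end{lemma}

\begin{proof}
We use three classical facts.
\begin{itemize}
\item[(a)] A separable ANR has the homotopy type of a countable locally finite simplicial complex \cite[Theorem 1]{M}.
\item[(b)] A Polish space is homeomorphic to a closed subset of $\ell^2$. Indeed, it is a closed subset of $\mathbb R^{\mathbb N}$, which is homeomorphic to $\ell^2$ by Anderson's theorem \cite{vM}.
\item[(c)] Suppose that a map from a closed subset of a metrizable space into an ANR is homotopic to a map that extends to the whole space. Then it extends as well (Borsuk's homotopy extension theorem \cite{Hu}).
\end{itemize}
By (a) there are a countable locally finite complex $\Sigma$, whose vertices are positive integers, and maps $\phi:Z\to|\Sigma|$ and $\psi:|\Sigma|\to Z$ with $\psi\phi\simeq{\rm id}$. By (b) there is a closed embedding $\chi:Z\to\ell^2$.

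Relabel the coordinates of $\F$ so that its points are written $(t,x,z)\in\C\oplus\ell^2\oplus\ell^2$, with $x=(x_i)_{i\ge1}$. Consider the sets
\[
B_\alpha=\{\min_{i\in\alpha}|x_i|\ge1\},\qquad B'_k=\{|t|\le k,\ \max_{i\le k}|x_i|\le1\}.
\]
Here $k\ge1$, and $\alpha$ runs over the nonempty finite sets of positive integers that are not simplices of $\Sigma$. Let $\U$ be the set of points at positive distance from the union of all these sets. Each of them depends on finitely many coordinates, so $\U$ has the form considered in Lemma~\ref{le:cylinder}.

If $(t,x,z)\in\U$, then $\{i:|x_i|>1\}$ is finite and nonempty, and it is a simplex of $\Sigma$. Let $\pi(t,x,z)\in|\Sigma|$ be the point whose barycentric coordinates are proportional to $\max(|x_i|-1,0)$. Locally only finitely many of these numbers are nonzero, so $\pi$ is continuous.

For $y\in|\Sigma|$ with barycentric coordinates $y_i$, put
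\[
x_i(y)=\frac{3y_i}{\max_ly_l},\qquad t(y)=1+\sum_i i\,x_i(y).
\]
These functions are continuous, since $\Sigma$ is locally finite. For any $z$, the point $(t(y),x(y),z)$ is at distance at least $1$ from each $B_\alpha$. The same is true for each $B'_k$. Indeed, choose $i$ with $x_i(y)=3$; then either $i\le k$, or $t(y)>k+1$. Thus the point belongs to $\U$. Its image under $\pi$ does not depend on $z$ and lies in the smallest simplex containing $y$. The resulting self-map of $|\Sigma|$ is therefore homotopic to the identity along line segments.

The map $\mathbf s=(t\circ\phi,\,x\circ\phi,\,\chi)$ is a closed embedding of $Z$ into $\U$, because $\chi$ is a closed embedding. We have $\psi\pi\mathbf s\simeq\psi\phi\simeq{\rm id}$. Hence $\mathbf s^{-1}:\mathbf s(Z)\to Z$ is homotopic to the restriction of $\psi\pi$. By (c), it extends to $\U$.
\end{proof}

Proposition~\ref{pr:retract} and Lemmas~\ref{le:cylinder} and~\ref{le:ANR} together prove Theorem~\ref{th:universal}. In particular, every countable group is a retract of the fundamental group of some path component of $\Delta(T)$. The theorem also shows that condition \eqref{eq:Omega} cannot be omitted from Theorem~\ref{th:main}: if $\Omega_T$ were all of $\X_T$, the part would be path connected.

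\section{Examples and counterexamples}

\begin{example}
For a partial isometry $T$ we have $T^*|\dd_*=0$. Corollary~\ref{co:classes} and Lemma~\ref{le:Sh} give
\[
\Delta(T)=\{T+WD:W\in\mathcal B(\ker T,\ker T^*),\ \|W\|<1\},
\]
in agreement with \cite{BS}. In particular, the operators $W_0$ asked for in the final remark of \cite{BST} are the strict contractions.
\end{example}

\begin{example}
Let $T$ be the Bergman shift, $Te_n=\bigl(\frac{n+1}{n+2}\bigr)^{1/2}e_{n+1}$. Then $\|e_n\|_\Theta=(n+2)^{-1/2}$. For $j\ge1$ put $n_j=16^j-2$. Let $X$ be the diagonal operator with $Xe_{n_j}=2^{j-1}e_{n_j}$ and all other entries $0$. It is unbounded and is defined on $\R(D)$. Moreover,
\[
\|Xv\|_\Theta\le\sum_j2^{-j-1}|\langle v,e_{n_j}\rangle|\le\frac{\|v\|}{2\sqrt3},
\]
so $X\in\Omega_T$. The operator $T_X$ is obtained by multiplying the weight of index $n_j$ by $(2\cdot8^j+i)/(2\cdot8^j-i)$. It is both unitarily equivalent and Harnack equivalent to $T$, but no analytic disc contains the two operators.
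\end{example}

Our last result shows that the manifold topology cannot be replaced by the hyperbolic metric in Theorem~\ref{th:manifold}, or in the converse part of Theorem~\ref{th:universal}.

\begin{proposition}
Let $T$ be the contraction constructed in Section~5. Then $(\Delta(T),d_H)$ is not locally connected.
\end{proposition}

\begin{proof}
Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, let $p=(0,0,1)$, and let $\tau>0$ be small. The set
\[
\A=\{\tau^{-1}(p-\nu)\cdot\sigma:\nu\in\mathbb R^3,\ |\nu|=1\}\subset\M_2
\]
is admissible. Put $Y=\tau\sigma_3$. For $A\in\A$, the operator $I-AY$ equals $(\nu\cdot\sigma)\sigma_3$ on $\C^2$ and the identity on $(\C^2)^\perp$. It is unitary, so $Y\in\Omega(\A)$.

We first show that $0$ and $Y$ lie in different components of $\Omega(\A)$. For $Y'\in\Omega(\A)$ write $P_2Y'P_2=\tau(y_0I+y\cdot\sigma)$, and put $m=|y|^2-y_0^2$. Then
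\[
\det(I-AY')=1-2y_3+2m+2\nu\cdot(y-mp).
\]
This real function of $\nu$ never vanishes and equals $1$ at $\nu=p$. Hence $1-2y_3+2m>2|y-mp|$. If $y_3=1/2$, squaring gives $m>|y|^2$, which is impossible. So $y_3\ne1/2$ on $\Omega(\A)$, whereas $y_3=0$ at $0$ and $y_3=1$ at $Y$.

We now use the notation of the proof of Proposition~\ref{pr:retract}. Let $X$ be obtained from $X_Y$ by setting finitely many blocks equal to $0$. By \eqref{eq:near}, we may arrange that $I-g(\la)C$ is within $\tau$ of a unitary operator for every $\la$. We have $X\in\Omega_T$, $\mathbf r(T_X)=Y$ and $\mathbf r(T)=0$. Thus $T$ and $T_X$ lie in different components of $(\Delta(T),d_H)$. It suffices to prove that $d_H(T,T_X)=O(\tau)$.

For $u\in\dd$ we have $R_\la Du=Du+\la R_\la D_*Tu$. The standard identity for the defect of the characteristic function, together with \eqref{eq:exp}, gives
\[
(1-|\la|^2)\|R_\la D_*Tu\|^2=\|Tu\|^2-\|\Theta(\bar\la)^*\Theta(0)u\|^2\le3\|Du\|^2 .
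\]
Hence $(1-|\la|^2)^{1/2}\|R_\la Du\|\le3\|Du\|$.

Let $H=DXD$, so that $\|Hk\|\le\tau\|Dk\|$, and let $x=(I-\la T_X)(I-iH)k$. On the one hand,
\[
|x|_{T_X,\la}=q_{T,\la}(k+iHk)=(1+O(\tau))\,q_{T,\la}(k).
\]
On the other hand, $R_\la x=k+iHk-2iR_\la Hk$. The preceding estimate, \eqref{eq:G} and \eqref{eq:gC} give
\[
(1-|\la|^2)^{1/2}\|R_\la x-k\|\le7\tau\|Dk\|,\qquad\bigl|\,\|DR_\la x\|-\|Dk\|\,\bigr|\le\tau\|Dk\| .
\]
Therefore $|x|_{T,\la}=q_{T,\la}(R_\la x)=(1+O(\tau))\,q_{T,\la}(k)$. All the implied constants are absolute, and $x$ runs over $\h$ as $k$ does. This proves that $d_H(T,T_X)=O(\tau)$.
\end{proof}

We do not know which separable spaces other than ANRs occur as retracts for the hyperbolic metric.

\end{document}
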